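\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A Direct Proof of Semistability for Short Tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A top is a lattice polytope which encodes a one-parameter family of Calabi-Yau hypersurfaces. Davis, Doran, Gewiss, Novoseltsev, Skjorshammer, Syryczuk and Whitcher showed that, for a short top of dimension at most five, a smooth nondegenerate anticanonical hypersurface is a semistable degeneration. We prove their theorem by one computation in a toric chart, which gives both the normal crossings of the central fiber and the smoothness of the nearby fibers. The theory of crepant desingularizations is not needed. As a result, the proof works in every dimension, and the fan need not be maximal, simplicial or projective.
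\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tops and their fans}

Fix $k\geq 2$, and put $N=\ZZ^k$ and $M=\operatorname{Hom}(N,\ZZ)$. The last coordinate of a point $x\in N_\RR$ is its \emph{height} $h(x)$. The following notion goes back to Candelas and Font \cite{CF}; see also \cite{BS}.

\begin{definition}
A \emph{top} is a $k$-dimensional lattice polytope $\Diamond\subset N_\RR$ whose facet inequalities have the form
\[h(x)\geq 0,\qquad \langle m_j,x\rangle\geq -1\quad (m_1,\dots,m_\ell\in M),\]
and whose facet at height $0$ is a reflexive polytope with the origin in its relative interior.
\end{definition}

The cones over the faces of $\Diamond$ which miss the origin form a fan $\Pi$, supported on the half-space $h\geq 0$. By the \emph{generators} of a fan or cone we mean the primitive lattice vectors on its rays.

\begin{definition}
A refinement $R$ of $\Pi$ is \emph{admissible} if its generators lie in $\Diamond$. It is \emph{maximal} if its generators are exactly the nonzero lattice points of $\Diamond$.
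\end{definition}

Let $R$ be admissible. Any $\sigma\in R$ lies in the cone over some facet $\langle m_j,x\rangle=-1$ of $\Diamond$. On a generator of $\sigma$, the functional $m_j$ takes a negative integer value which is at least $-1$. Thus
\begin{equation}\label{E:facet}
\langle m_j,v\rangle=-1\quad\text{for every generator $v$ of $\sigma$.}
\end{equation}

\subsection{Toric hypersurfaces and degenerations}

Let $V$ be the complex toric variety of an admissible refinement $R$. A cone $\sigma$ determines an affine chart $V_\sigma$ and a torus orbit $O_\sigma$, and a generator $v$ determines a prime divisor $D_v$. The character $\chi^h$ extends to a morphism $\pi:V\to\CC$. The toric boundary $B=\sum_v D_v$ is Cartier, since by \eqref{E:facet} it has the equation $\chi^{-m_j}$ on $V_\sigma$.

We will use three textbook facts about toric varieties. None of them concerns hypersurfaces.

\begin{enumerate}
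\item[(T1)] $V$ is smooth at a point of $O_\sigma$ if and only if the generators $v_1,\dots,v_r$ of $\sigma$ extend to a basis $v_1,\dots,v_k$ of $N$. The dual basis then gives coordinates $u_1,\dots,u_k$ on $V_\sigma=\CC^r\times(\CC^*)^{k-r}$, with $\chi^m=\prod_i u_i^{\langle m,v_i\rangle}$. In this chart $D_{v_i}=\{u_i=0\}$ for $i\leq r$, and $O_\sigma=\{u_1=\dots=u_r=0\}$. \cite[1.3.12, 11.1.2]{CLS}

\item[(T2)] Because $R$ has support $\{h\geq0\}$, the map $\pi$ is proper. Over $\CC^*$ it is the projection $Y\times\CC^*\to\CC^*$, where $Y$ is the complete $(k-1)$-dimensional toric variety defined by the cones of $R$ at height $0$. \cite[3.4.11, 3.1.14]{CLS}

\item[(T3)] The boundary of a toric variety is an anticanonical divisor. For a complete toric variety $Y$, one has $H^i(Y,\OO_Y)=0$ for $i>0$ and, dually, $H^i(Y,\omega_Y)=0$ for $i<\dim Y$. \cite[8.2.3, 9.2.3, 9.2.10]{CLS}
\end{enumerate}

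\begin{definition}
An \emph{anticanonical hypersurface} is an effective divisor $X\subset V$ linearly equivalent to $B$. It is \emph{nondegenerate} if, for every orbit $O_\sigma$, the scheme $X\cap O_\sigma$ is empty or smooth of codimension one in $O_\sigma$. Equivalently, a local equation $f$ of $X$ satisfies $d(f|_{O_\sigma})\neq0$ at each point of $X\cap O_\sigma$.
\end{definition}

We write $X_t$ for the scheme-theoretic fiber of $\pi|_X$ over $t$. We say that $X$ describes a \emph{degeneration} if, over some disk $U$ about $0$, the map $\pi|_X$ is proper, flat and surjective, and $X_t$ is smooth for $t\neq0$. The degeneration is \emph{semistable} when $X$ is smooth and $X_0$ is a reduced normal crossing divisor with smooth components. We use the term \emph{Calabi-Yau} in the strict sense: a complete connected smooth variety $Z$ with $\omega_Z\cong\OO_Z$ and $H^i(Z,\OO_Z)=0$ for $0<i<\dim Z$. In dimension zero, the term means a pair of points.

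Davis et al.\ \cite[Theorem 2.2]{Davis} found a condition on a top, shortness, which yields semistable degenerations when $k\leq5$. Their argument treats the general and central fibers separately. Smoothness of the general fiber is taken from the conditions on the fan; behind this step is Batyrev's theorem that maximal projective crepant partial desingularizations of Calabi-Yau hypersurfaces are smooth up to dimension three \cite[Corollary 4.2.3]{Batyrev}. The central fiber is studied by writing $\pi$ as a squarefree monomial in homogeneous coordinates and appealing to simpliciality and nondegeneracy. Related degenerations were constructed by Hu \cite{Hu}, from subdivisions of polytopes, and by Helm and Katz \cite[\S3]{HK}, who obtain normal crossings for sch\"on subvarieties of tori after a base change and a subdivision of the fan.

In this note we look at the central fiber first, and deduce smoothness of the other fibers from it. The key point is that the smoothness of $X$, which is a hypothesis of the theorem, already makes $V$ smooth along $X$. So nothing needs to be known about the singularities of $V$ or $Y$.

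The individual ideas are not new. The squarefree monomial comes from \cite{Davis}, the use of nondegeneracy in a smooth toric chart goes back to Khovanskii \cite{Khovanskii}, and our key point is an elementary case of the principle that a nondegenerate hypersurface shares the singularities of its ambient space \cite[\S3.1]{Batyrev}. Our contribution is to show that no further input on singularities is required.

\section{Short tops and semistability}

\begin{definition}[\cite{Davis}]
A top is \emph{short} if each of its lattice points has height $0$ or $1$.
\end{definition}

Theorem 2.2 of \cite{Davis} is the case of the next statement in which $k\leq5$ and $R$ is maximal and simplicial.

\begin{theorem}\label{T:main}
Let $\Diamond$ be a short top of dimension $k$, and let $R$ be an admissible refinement of $\Pi$. Every smooth nondegenerate anticanonical hypersurface $X\subset V$ describes a semistable degeneration of smooth $(k-2)$-dimensional Calabi-Yau varieties.
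\end{theorem}

\begin{proof}
Let $p\in X$, and let $f$ be a local equation of $X$ at $p$. The Zariski tangent space $T_pX$ has dimension $k-1$, and it is cut out of $T_pV$ by the one equation $df=0$. Hence $\dim T_pV\leq k$, so $V$ is smooth at $p$.

\smallskip
\emph{The central fiber.} Suppose that $\pi(p)=0$, and take the chart (T1) for the orbit $O_\sigma$ containing $p$. Since $\Diamond$ is short, we may assume that $v_1,\dots,v_s$ have height $1$ and $v_{s+1},\dots,v_r$ have height $0$. Here $s\geq1$, because $\pi(p)=0$. After subtracting multiples of $v_1$, we may assume that $v_{r+1},\dots,v_k$ have height $0$ as well. Then
\begin{equation}\label{E:normal}
\pi=u_1\cdots u_s.
\end{equation}
Nondegeneracy says that $\partial f/\partial u_i(p)\neq0$ for some $i>r$, say $i=k$. By the implicit function theorem, $u_1,\dots,u_{k-1}$ are holomorphic coordinates on an open neighborhood $W_p$ of $p$ in $X$. As $s\leq r<k$, formula \eqref{E:normal} shows that $X_0$ is reduced with normal crossings. Its components are those of the divisors $X\cap D_v$ with $h(v)=1$. They are smooth, because each such divisor is locally a single coordinate hyperplane.

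\smallskip
\emph{The nearby fibers.} The function $u_1\cdots u_s$ has no critical points outside its zero set. Since $\pi$ is proper, the set $\pi(X\setminus\bigcup_{p\in X_0} W_p)$ is closed. It misses $0$, and hence misses a disk $U$ about $0$. Thus $X_t$ is smooth for $t\in U\setminus\{0\}$. Also, $\pi|_X$ is flat over $U$, because it is nonconstant near every point there.

\smallskip
\emph{The Calabi-Yau property.} Adjunction in the smooth locus of $V$ gives $\omega_X\cong\OO_X$. For $t\in U\setminus\{0\}$, the fiber $X_t$ is a smooth principal divisor in $X$, so $\omega_{X_t}\cong\OO_{X_t}$. Moreover, $B$ restricts to the boundary of $Y\times\{t\}$, so $X_t$ is anticanonical in $Y$. If $k=2$, it is therefore a pair of points in $Y=\mathbb{P}^1$. If $k\geq3$, then (T3) and the sequence
\[0\to\omega_Y\to\OO_Y\to\OO_{X_t}\to0\]
give $H^0(\OO_{X_t})=\CC$ and $H^i(\OO_{X_t})=0$ for $0<i<k-2$. So $X_t$ is Calabi-Yau. In particular it is nonempty, and the closed set $\pi(X)$ contains $U$.
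\end{proof}

If the fan at height $0$ is projective, as in \cite{Davis}, then so are $Y$ and the fibers $X_t$ for $t\neq0$.

We also recover Corollaries 2.3 and 2.4 of \cite{Davis}, in which $X$ is not assumed to be smooth. Maximality enters only here, through the lattice triangle argument of \cite[\S2.2]{Batyrev}.

\begin{corollary}\label{C:smooth}
Let $\Diamond$ be a short top and let $R$ be admissible. A general linear combination of $\chi^{m_1},\dots,\chi^{m_\ell}$ defines a nondegenerate anticanonical hypersurface. Suppose in addition that either
\begin{enumerate}
\item $R$ is smooth, or
\item $k\leq4$ and $R$ is maximal and simplicial.
\end{enumerate}
Then every nondegenerate anticanonical hypersurface $X$ describes a semistable degeneration. For $k=3,4,5$, its smooth fibers are elliptic curves, K3 surfaces and Calabi-Yau threefolds, respectively.
\end{corollary}

\begin{proof}
The $\chi^{m_j}$ are global sections of $\OO_V(B)$, and by \eqref{E:facet} they have no common zero. Bertini's theorem, applied to each of the finitely many orbits, gives the first claim.

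Now let $X$ be nondegenerate, and let $p\in X\cap O_\sigma$. Since $df(p)\neq0$, the hypersurface is smooth at $p$ as soon as $V$ is. This holds in case (1). In case (2), nondegeneracy gives $\dim O_\sigma\geq1$, so $\sigma$ has at most three generators; we may assume that it has at least one. By maximality, they are the vertices of a point, segment or triangle containing no other lattice point. They therefore form an affine basis for the lattice points of their affine span, by Pick's theorem in the case of a triangle. By \eqref{E:facet}, any lattice point of $\operatorname{span}\sigma$ can be moved into this affine span by adding an integer multiple of a generator. So the generators form a basis of $N\cap\operatorname{span}\sigma$, and $V$ is smooth at $p$ by (T1). In both cases Theorem~\ref{T:main} applies.
\end{proof}

\begin{remark}
The argument in \cite{Davis} is printed as one paragraph, so the saving here lies in what the proof depends on. To justify that argument's treatment of the general fiber, one shows that a maximal simplicial fan has no singular cones of dimension at most three, that a general $X_t$ is nondegenerate in $Y$, and that $X_t$ therefore avoids the singular locus of $Y$ when $k\leq5$. Theorem~\ref{T:main} uses none of these steps: it differentiates \eqref{E:normal} instead. For the central fiber, simpliciality gives normal crossings in $V$ only up to finite quotients, as Example~\ref{X:four} shows. Our count of tangent dimensions removes the need to consider such quotients.
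\end{remark}

\section{Examples in dimensions four and five}

The two examples below illustrate the role of the smoothness hypothesis. They are not used in the proofs above.

\begin{example}\label{X:four}
Let $S\subset\RR^3$ be the tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. These are its only lattice points. Let $\Diamond$ be the convex hull of $S\times\{1\}$ and $(2S-(1,1,1))\times\{0\}$. This is a short top, with the $m_j$ given by
\begin{gather*}
(1,1,-1,-1),\quad(1,-1,1,-1),\quad(-1,1,1,-1),\\
(-1,-1,-1,1),\quad(0,0,0,-1).
\end{gather*}
Every admissible refinement contains the cone $\sigma$ over $S\times\{1\}$. The four generators of $\sigma$ span a sublattice of index two, and half of their sum lies in $N$. Thus $V_\sigma\cong\CC^4/\{\pm1\}$, and the components of $\pi^{-1}(0)\cap V_\sigma$ are four copies of the singular variety $\CC^3/\{\pm1\}$. The central fiber of $V$ is therefore not a normal crossing divisor, even when $R$ is maximal and simplicial. A nondegenerate hypersurface misses the singular point of $V_\sigma$, since this point is an orbit.
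\end{example}

\begin{example}
With $\Diamond$ as above, let $\Diamond'\subset\RR\times\RR^4$ be the convex hull of $\{0\}\times\Diamond$ and $(\pm1,0,0,0,0)$. This is a five-dimensional short top, whose facets other than the one at height $0$ have normals $(\pm1,m_j)$. Every admissible refinement again contains $\sigma$, and now $V_\sigma\cong\CC^*\times(\CC^4/\{\pm1\})$. Let $X$ be the general hypersurface in the first claim of Corollary~\ref{C:smooth}. On the singular orbit $O_\sigma\cong\CC^*$, only the terms with exponents $(\pm1,0,0,0,-1)$ survive, and the equation of $X$ becomes $au+bu^{-1}$ with $ab\neq0$. So $X$ meets the singular locus of $V$, and it is singular there by the first paragraph of the proof of Theorem~\ref{T:main}. Hence the smoothness hypothesis cannot be omitted for $k=5$, even when $R$ is maximal and simplicial.
\end{example}

\end{document}
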